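\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{problem}[lemma]{Problem}
\newtheorem{conjecture}[lemma]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\chl}{\chi_{_\ell}}
\newcommand{\KG}{\mathrm{KG}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}

\begin{document}
\title[List Colorings of Kneser Graphs and Hypergraphs]
  {The List-Chromatic Number of Kneser Graphs and Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{05C15, 05C55, 05D05}
\begin{abstract}
Let the $k$-subsets of an $n$-set be colored from lists so that no $r$
pairwise disjoint sets have the same color. For $r=2$, Bulankina and
Kupavskii showed that the list size needed has order $n\ln n$ when
$k\le n^{1/2-\eps}$. We prove that it is asymptotic to
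$\frac{k-1}{k}\cdot\frac{n}{r-1}\ln\frac nk$ whenever $r,k\ge2$ and
$rk=o(n)$. We also find the list Ramsey numbers of matchings
asymptotically for all values of the parameters, and we prove a conjecture
of Fox, He, Luo, and Xu.
\end{abstract}
\maketitle

\section{Introduction} \label{S:intro}

Let $G$ be a hypergraph. A set of vertices is \emph{independent} if it
contains no edge, and a vertex coloring is \emph{proper} if its color classes
are independent. We call $G$ \emph{$t$-choosable} if, however lists of $t$
colors are given to its vertices, some proper coloring takes each color from
the corresponding list. The smallest such $t$ is the \emph{list-chromatic
number} $\chl(G)$. For graphs these notions are due to Vizing~\cite{Viz} and
to Erd\H os, Rubin, and Taylor~\cite{ERT}.

The vertices of the \emph{Kneser hypergraph} $\KG^r_{n,k}$ are the $k$-subsets
of $[n]=\{1,\dots,n\}$; its edges are the families of $r$ pairwise disjoint
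sets. The case $r=2$ is the \emph{Kneser graph} $\KG_{n,k}$. For $n\ge rk$,
the chromatic number is
\[
\chi(\KG^r_{n,k})=\left\lceil\frac{n-r(k-1)}{r-1}\right\rceil,
\]
by theorems of Lov\'asz~\cite{Lov} for $r=2$ and of Alon, Frankl, and
Lov\'asz~\cite{AFL} in general. The list version has remained open.

\begin{problem} \label{P:main}
Determine the asymptotic growth of $\chl(\KG^r_{n,k})$.
\end{problem}

Bulankina and Kupavskii~\cite{BK} proved that
$\chl(\KG_{n,k})\le n\ln\frac nk+n$. They showed that this is the right order
of magnitude when $2\le k\le n^{1/2-\eps}$, with a lower bound whose constant
depends on $\eps$. For $\sqrt n\le k=o(n)$, the lower bounds given by the
chromatic number and by Alon's theorem on degrees~\cite{Alo00} are both
$o(n\ln\frac nk)$, so even the order of magnitude was left open.

The case $k=2$ arises in Ramsey theory. The \emph{list Ramsey number}
$R_\ell(H,t)$ is the least $n$ for which the edges of $K_n$ can be given lists
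of size $t$ so that every coloring from the lists has a monochromatic copy of
$H$. If $rK_2$ denotes a matching with $r$ edges, then $R_\ell(rK_2,t)\le n$
exactly when $\chl(\KG^r_{n,2})>t$. Alon, Buci\'c, Kalvari, Kuperwasser, and
Szab\'o~\cite{ABKKS} found these numbers asymptotically for fixed $t$, and
within a constant factor in general. In particular, they showed that
\begin{equation} \label{E:abkks}
\frac{rt}{4\ln(rt)}\le R_\ell(rK_2,t)\le\frac{34\,rt}{\ln(rt)}
\qquad\text{if }2(t+1)>\ln r>0.
\end{equation}

We may also forbid a family of graphs. Let $\mathcal H_s$ consist of all
graphs of chromatic number greater than $s$. Fox, He, Luo, and Xu~\cite{FHLX}
proved that $\frac1e s^t\le R_\ell(\mathcal H_s,t)\le s^t+1$.

\begin{conjecture}[Fox, He, Luo, \& Xu {\cite{FHLX}}] \label{J:fhlx}
If $s\ge2$, then $R_\ell(\mathcal H_s,t)=s^t+1$.
\end{conjecture}

Our colorings follow the scheme that Chappell~\cite{Cha} used for partial list
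colorings. The colors are divided at random into classes; each class but one
is used on a single independent set, and the remaining class is kept for the
other vertices. (Random assignments of colors to independent sets also appear
in~\cite{Alo92,BK,FHLX}.) We show that this scheme is asymptotically optimal
for Kneser hypergraphs, which solves Problem~\ref{P:main} whenever $rk=o(n)$.
We then remove the constant factor in~\eqref{E:abkks} and prove
Conjecture~\ref{J:fhlx}.

\section{The Results} \label{S:results}

For integers $r,k\ge2$ and $n\ge rk$, we set
\[
\rho:=\frac{(r-1)k}{n},\qquad
\Lambda:=(k-1)\ln\frac nk,\qquad
T:=\frac{\Lambda}{\rho}.
\]

\begin{theorem} \label{T:main}
As $\frac{n}{rk}\to\infty$, uniformly over $r,k\ge2$,
\[
\chl(\KG^r_{n,k})=(1+o(1))\,T
 =(1+o(1))\,\frac{k-1}{k}\cdot\frac{n}{r-1}\,\ln\frac nk.
\]
\end{theorem}

The proof uses three lemmas. The first is our version of Chappell's scheme.

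\begin{lemma} \label{L:scheme}
Let $G$ be an $r$-uniform hypergraph with $N$ vertices, where $r\ge2$. Suppose
that $I_1,\dots,I_u$ are independent sets, and that every vertex lies in at
least $\alpha u$ of them. If $0<\delta<1$,
\[
\delta t>8\ln(2N),\qquad\text{and}\qquad
4N\bigl[1-(1-\delta)\alpha\bigr]^t\le\delta(r-1)t,
\]
then $G$ is $t$-choosable.
\end{lemma}

\begin{proof}
Fix lists of size $t$. Independently for each color that occurs in a list, put
it in a class $R_0$ with probability $\delta$, and in each of the classes
$R_1,\dots,R_u$ with probability $\frac{1-\delta}{u}$.

If, for some $i\ge1$, a vertex lies in $I_i$ and has a color of $R_i$ in its
list, then we give it one such color. Each color used so far is confined to
one set $I_i$. All other vertices receive a temporary dummy color.

A given vertex receives the dummy color with probability at most
$[1-(1-\delta)\alpha]^t$. By Markov's inequality, with probability at least
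$\frac12$ there are at most $\delta(r-1)t/2$ such vertices. By the Chernoff
bound, the probability that some list has at most $\delta t/2$ colors in $R_0$
is at most $Ne^{-\delta t/8}<\frac12$. We may therefore fix a partition for
which at most $\delta(r-1)t/2$ vertices have the dummy color, and every list
has more than $\delta t/2$ colors in $R_0$.

Recolor these vertices one at a time. Each takes from its list a color of
$R_0$ that has been used fewer than $r-1$ times. Such a color exists, since
otherwise more than $\delta(r-1)t/2$ vertices would already have been
recolored. Every set of at most $r-1$ vertices is independent, so the final
coloring is proper.
\end{proof}

The second lemma is the random-list argument of Saxton and
Thomason~\cite{ST}, essentially in the form used in~\cite{ABKKS}.

\begin{lemma} \label{L:lists}
Let $G$ be a hypergraph with $N$ vertices. Suppose that there are $M$ sets,
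each of at most $\alpha N$ vertices, such that every independent set is
contained in one of them. Let $C\ge2$ be an integer, and suppose that
$\beta:=\frac{C}{C-1}\alpha\le1$. If
\[
N(1-\beta)^t>Ct\ln M,
\]
then $G$ is not $t$-choosable.
\end{lemma}

\begin{proof}
Call the $M$ sets \emph{containers}. Let $m=Ct$, and give the vertices
independent, uniformly random $t$-subsets of $[m]$ as lists. If there is a
proper coloring from these lists, then there are containers
$\cC_1,\dots,\cC_m$ such that every vertex $v$ has a color $c$ in its list
with $v\in\cC_c$.

Fix $\cC_1,\dots,\cC_m$, and let $d_v$ be the number of colors $c$ with
$v\in\cC_c$. The list of $v$ misses all these colors with probability
\[
\binom{m-d_v}{t}\bigg/\binom mt
\ge\max\left\{0,\,1-\frac{d_v}{m-t}\right\}^t.
\]
The right side is convex and nonincreasing in $d_v$, and the average of the
$d_v$ is at most $\alpha m=\beta(m-t)$. Hence these probabilities sum to at
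least $N(1-\beta)^t$, and the probability that no list misses is at most
$\exp[-N(1-\beta)^t]$. There are $M^m$ choices of containers, and
$M^m\exp[-N(1-\beta)^t]<1$. So some assignment of lists admits no proper
coloring.
\end{proof}

The third lemma supplies the containers. We prove it at the end of the paper.

\begin{lemma} \label{L:containers}
Let $0<\eps<1$, and let $\frac n{rk}$ be sufficiently large in terms of
$\eps$. Then there are $M$ families of $k$-sets, each of size at most
$(1+\eps)\rho\binom nk$, such that every independent set of $\KG^r_{n,k}$ is
contained in one of them, and
\[
\ln M\le r\,e^{\eps\Lambda}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Fix $0<\eps<1$, and let $N=\binom nk$. As $\frac n{rk}\to\infty$, we have
$\rho\to0$, $\Lambda\to\infty$, $T\to\infty$, and $k=o(\Lambda)$. The bounds
$(n/k)^k\le N\le(en/k)^k$ give
\begin{equation} \label{E:N}
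N=n\,e^{(1+o(1))\Lambda}
\qquad\text{and}\qquad
\ln(2N)=O(\Lambda).
\end{equation}

We begin with the upper bound. For each $(r-1)$-subset of $[n]$, the $k$-sets
that meet it form an independent set. Every vertex lies in the same proportion
$\alpha$ of these independent sets, and
\[
\alpha\ge1-\left(1-\frac kn\right)^{r-1}\ge1-e^{-\rho}=(1-o(1))\rho.
\]
Let $t=\lceil(1+\eps)T\rceil$ and $\delta=\eps/4$. Then
$\delta t\ge\delta\Lambda/\rho>8\ln(2N)$ eventually, by~\eqref{E:N}. Since
$(1-\delta)(1+\eps)\ge1+\eps/2$, we also have
\[
N\bigl[1-(1-\delta)\alpha\bigr]^t
\le N e^{-(1+\eps/2-o(1))\Lambda}\le n
\]
eventually, while $(r-1)t\ge\frac n2\ln\frac nk$. By Lemma~\ref{L:scheme},
$\chl\le t$.

For the lower bound, let $t=\lfloor(1-\eps)T\rfloor$. Take the containers of
Lemma~\ref{L:containers}, with $\eps/8$ in place of $\eps$. In
Lemma~\ref{L:lists}, choose $C$, depending only on $\eps$, so that
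$\beta\le(1+\eps/4)\rho$. Since $\beta\to0$ and
$\beta t\le(1-3\eps/4)\Lambda$, equation~\eqref{E:N} gives
\[
N(1-\beta)^t\ge n\,e^{(3\eps/4-o(1))\Lambda}.
\]
On the other hand, $rT\le2(r-1)T=2n\Lambda/k\le n\Lambda$, and so
\[
Ct\ln M\le Cn\Lambda\,e^{\eps\Lambda/8}.
\]
The first quantity eventually exceeds the second. Hence $\chl>t$.
\end{proof}

Theorem~\ref{T:main} says that lists increase the number of colors needed by a
factor asymptotic to $(1-\frac1k)\ln\frac nk$. For Kneser graphs, it extends
the theorem of Bulankina and Kupavskii from $k\le n^{1/2-\eps}$ to
$k\le(\frac12-\eps)n$, and it gives the constant when $k=o(n)$.

\begin{corollary} \label{C:graphs}
If $2\le k=o(n)$, then
\[
\chl(\KG_{n,k})=(1+o(1))\,\frac{k-1}{k}\,n\ln\frac nk.
\]
For fixed $\eps>0$ and all $2\le k\le(\frac12-\eps)n$, we have
$\chl(\KG_{n,k})=\Theta(n\ln\frac nk)$.
\end{corollary}

\begin{proof}
Theorem~\ref{T:main} gives the first statement, and it gives the second when
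$n/k$ exceeds a suitable constant. For bounded $n/k$, use
$2\eps n\le n-2k+2\le\chl\le n\ln\frac nk+n$, from~\cite{Lov} and~\cite{BK}.
\end{proof}

\begin{remark}
Two cases remain open for Kneser graphs. We do not find the constant when $k$
is proportional to $n$, nor the order of magnitude when $k=(\frac12-o(1))n$.
\end{remark}

For $k=2$ we can dispense with the assumption $rk=o(n)$. The next result
replaces~\eqref{E:abkks} with an asymptotic formula that holds for all $r$ and
$t$.

\begin{theorem} \label{T:matchings}
Let $r\ge2$, $t\ge1$, and $y=(rt)^{-1/t}$. As $rt\to\infty$,
\[
R_\ell(rK_2,t)=(1+o(1))\,(r-1)
 \max\left\{\frac1{1-\sqrt y},\ \frac2{\sqrt{1-y}}\right\}.
\]
In particular, for fixed $r$ we have $R_\ell(rK_2,t)\sim2(r-1)t/\ln t$.
\end{theorem}

\begin{proof}
Passing to a subsequence, we may assume that $y$ tends to a limit
$y_0\in[0,1]$.

Suppose first that $y_0=1$, so that $\ln(rt)=o(t)$. The claimed value is then
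asymptotic to $n_0:=2(r-1)t/\ln(rt)$. If $n\sim cn_0$ for a constant $c>0$,
then $n/r\to\infty$ and $\ln\frac n2\sim\ln(rt)$. Theorem~\ref{T:main} gives
$\chl(\KG^r_{n,2})\sim ct$. Thus eventually $R_\ell(rK_2,t)>n$ if $c<1$, and
$R_\ell(rK_2,t)\le n$ if $c>1$.

Now suppose that $y_0<1$. Then $t=O(\ln(rt))$, so $r\to\infty$ and
$t=O(\ln r)$. By the Erd\H os--Gallai Theorem~\cite{EG}, a graph on $n\ge2r-1$
vertices with no $rK_2$ has at most
\[
\max\left\{\binom{2r-1}2,\ \binom{r-1}2+(r-1)(n-r+1)\right\}
\]
edges, and this bound is attained. If $r/n\to x\le\frac12$, then its ratio to
$\binom n2$ tends to
\[
f(x):=\max\{4x^2,\,2x-x^2\}.
\]
The function $f$ increases strictly from $0$ to $1$ on $[0,\frac12]$. The
solution of $f(x)=1-y_0$ is
$x_0=\min\{1-\sqrt{y_0},\frac12\sqrt{1-y_0}\}$. We must show that
$R_\ell(rK_2,t)\sim r/x_0$.

Fix $0<x<x_0$, and let $n=\lceil r/x\rceil$. By the Tutte--Berge
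Formula~\cite{Ber}, a graph $F$ with no $rK_2$ has a vertex set $U$ such that
$|U|+\sum_D\lfloor|D|/2\rfloor<r$, where $D$ runs over the components of
$F-U$. Add all edges that meet $U$ and all edges inside these components. The
new graph still has no $rK_2$, and at most $M=(n+1)^n$ graphs arise in this
way. We use them as containers in Lemma~\ref{L:lists}. Since $f(x)<1-y_0$, we
may choose constants $C$ and $\theta<1$ so that eventually
$\beta\le\theta(1-y)$. Now $1-\theta(1-y)\ge y^\theta$, and so
\[
\binom n2(1-\beta)^t\ge\binom n2(rt)^{-\theta}=r^{2-\theta-o(1)}.
\]
This eventually exceeds $Ct\ln M=r^{1+o(1)}$, so $R_\ell(rK_2,t)\le n$.

It remains to prove the lower bound. If $x_0=\frac12$, then the trivial bound
$R_\ell(rK_2,t)\ge2r$ suffices. Otherwise fix $x_0<x'<x<\frac12$, and let
$n=\lfloor r/x\rfloor$ and $r'=\lfloor x'n\rfloor$. Let $F$ be an $n$-vertex
graph with no $r'K_2$ and with as many edges as possible. Since
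$f(x')>1-y_0$, there is a constant $\theta>1$ such that $F$ eventually has at
least $\theta(1-y)\binom n2$ edges.

Given lists of size $t$, assign to each color, independently, the image of $F$
under a uniformly random permutation of $[n]$. Color an edge with a color from
its list whose copy of $F$ contains it, if there is one. Since
$1-\theta(1-y)\le y^\theta$, the expected number of uncolored edges is at most
$n^2(rt)^{-\theta}=o(r)$. Fix an outcome with $o(r)$ uncolored edges, and color
these arbitrarily from their lists. Every monochromatic matching now has at
most $r'+o(r)$ edges, which is eventually less than $r$. Hence
$R_\ell(rK_2,t)>n$. Letting $x\to x_0$ in both bounds completes the proof.
\end{proof}

The two terms in Theorem~\ref{T:matchings} are equal when $y=\frac9{25}$. For
larger $y$, the colorings above use mainly unions of stars; for smaller $y$,
they use cliques.

Conjecture~\ref{J:fhlx} has a very short proof. We again partition the colors
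at random, but we choose the partitions one vertex at a time.

\begin{theorem} \label{T:fhlx}
If $s\ge2$ and $t\ge1$, then $R_\ell(\mathcal H_s,t)=s^t+1$.
\end{theorem}

\begin{proof}
The upper bound is in~\cite{FHLX}. Let $n=s^t$, give each edge of $K_n$ a list
of $t$ colors, and let $R$ be the union of the lists. We choose maps
$g_v\colon R\to[s]$, for $v=1,\dots,n$ in turn, so that for each edge $uv$ the
maps $g_u$ and $g_v$ differ at some color in the list of $uv$.

Suppose that $g_1,\dots,g_{v-1}$ have been chosen, and pick $g_v$ uniformly at
random. For each $u<v$, it agrees with $g_u$ on the whole list of $uv$ with
probability $s^{-t}$. As $(v-1)s^{-t}<1$, a suitable $g_v$ exists.

Give each edge $uv$ a color $c$ from its list with $g_u(c)\ne g_v(c)$. Then
$v\mapsto g_v(c)$ is a proper $s$-coloring of the graph formed by the edges of
color $c$.
\end{proof}

We turn finally to Lemma~\ref{L:containers}. The general method is that of
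hypergraph containers~\cite{BMS,ST}. For large $k$ we use the hard-core
containers of Campos and Samotij~\cite{CS}, whose bounds do not depend on the
size of the edges; we include a proof of the special case that we need. We
combine it with a standard second moment argument for spread measures
(see~\cite{FKNP}).

\begin{proof}[Proof of Lemma~\ref{L:containers}]
Let $V$ be the set of all $k$-subsets of $[n]$, and let $N=|V|$. A
\emph{matching} is a family of pairwise disjoint members of $V$. Recall that
$e^{\eps\Lambda}=(n/k)^{\eps(k-1)}$.

\smallskip\noindent\emph{Case 1: $k-1\le14/\eps$.}
Let $I\subseteq V$ be independent, and let $X$ be the union of a maximal
matching in $I$. Every member of $I$ meets $X$. Among the members of $I$ that
meet $X$ in exactly one element, take a maximal matching, and let $X'$ be its
union. Put $H=X\cap X'$ and $Z=X\cup X'$. Both matchings have at most $r-1$
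members, so $|H|\le r-1$ and $|Z|\le2(r-1)k$.

Suppose that $A\in I$ misses $H$. If $A$ has only one element in $X$, then by
maximality it meets $X'$, necessarily outside $X$. In any case, then, $A$ has
at least two elements in $Z$. So $I$ is contained in the family of all
$k$-sets that meet $H$ or have at least two elements in $Z$. The proportion of
$V$ in this family is at most
\[
|H|\,\frac kn+\binom{|Z|}2\frac{k^2}{n^2}\le\rho+2k^2\rho^2.
\]
The number $M$ of pairs $(H,Z)$ satisfies $\ln M\le3rk\ln(n+1)$. Since $k$ is
bounded, both estimates are as required once $\frac n{rk}$ is large.

\smallskip\noindent\emph{Case 2: $k-1>14/\eps$.}
Let
\[
q=\left\lfloor\frac nk\right\rfloor,\qquad \eta=\frac\eps3,\qquad
h=\frac{2^{k+1}q^3}{\eta},\qquad p=\frac hN,\qquad \gamma=\frac1{4h}.
\]
Since $N\ge q^k$, $k>15$, and $q$ is large, we have $p\le\frac12$. Let $V_p$
contain each member of $V$ independently with probability $p$. For
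$S\subseteq V$, let $z(S)$ be the probability that $S\cup V_p$ is independent.
If $S$ is independent, then $z(S)\ge(1-p)^N\ge e^{-2h}$.

We first construct the containers. Given an independent set $I$, start with
$S=\emptyset$. As long as some $v\in I$ satisfies
$z(S\cup\{v\})<(1-\gamma)z(S)$, add it to $S$. Throughout this process
$e^{-2h}\le z(S)\le e^{-\gamma|S|}$, so it stops with $|S|\le8h^2$. Then $I$ is
contained in
\[
\cC:=\{v\in V: z(S\cup\{v\})\ge(1-\gamma)z(S)\},
\]
which depends only on $S$. Since $\ln(N+1)\le n\le2^k(n/k)$, the number $M$ of
containers satisfies
\[
\ln M\le8h^2\ln(N+1)\le32\eta^{-2}\,8^k\,(n/k)^7.
\]
Here $7<\eps(k-1)/2$, and $32\eta^{-2}8^k\le(n/k)^{\eps(k-1)/2}$ once $n/k$ is
large in terms of $\eps$. Thus $\ln M\le e^{\eps\Lambda}$.

Next we show that
\begin{equation} \label{E:indep}
\Pr(\cC\cap V_p\text{ is independent})\ge\tfrac34.
\end{equation}
Let $Y$ have the distribution of $V_p$ conditioned on $S\cup V_p$ being
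independent. For $v\in\cC$,
\[
\Pr(v\in Y)=p\,\frac{z(S\cup\{v\})}{z(S)}\ge(1-\gamma)p.
\]
Given $Y\setminus\{v\}$, the conditional probability that $v\in Y$ is either
$p$ or $0$. By revealing the members of $V$ one at a time, we can therefore
couple $Y$ and $V_p$ so that $Y\subseteq V_p$. In this coupling, the expected
size of $\cC\cap(V_p\setminus Y)$ is at most $\gamma pN=\frac14$. As $Y$ is
always independent, \eqref{E:indep} follows.

It remains to bound $|\cC|$. Suppose that $|\cC|>(1+\eps)\rho N$. As $q$ is
large, this implies that $q|\cC|/N\ge r-1+\eta$. Let $Q$ be a uniformly random
matching of size $q$. The expected size of $Q\cap\cC$ is $q|\cC|/N$, and
$|Q\cap\cC|\le q$. So $|Q\cap\cC|\ge r$ with probability at least $1/K$, where
$K:=q/\eta$. Condition on this event, choose $r$ members of $Q\cap\cC$
uniformly at random, and let $\nu$ be the distribution of the resulting
matching.

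Since $rk\le n/2$, we have $\binom{n-ik}{k}\ge2^{-k}N$ for $0\le i<r$. Thus,
before conditioning, $Q$ contains a given matching of size $j\le r$ with
probability at most
\[
\prod_{i=0}^{j-1}\frac{q}{\binom{n-ik}k}\le\sigma^j,
\qquad\text{where }\sigma:=\frac{2^kq}N.
\]
Under $\nu$, the corresponding probability is at most $K\sigma^j$. Let
\[
W:=p^{-r}\sum_{E\subseteq V_p}\nu(E),
\]
where $E$ runs over matchings of size $r$. Then $\mathbb E\,W=1$. We use the
bound $p^{-|E\cap E'|}\le\sum_{J\subseteq E\cap E'}p^{-|J|}$, and note that
$r\sigma/p=r\eta/(2q^2)\le1/(2K)$, since $r\le q$. This gives
\begin{align*}
\mathbb E\,W^2
&=\sum_{E,E'}\nu(E)\nu(E')\,p^{-|E\cap E'|}\\
&\le1+K\sum_{j=1}^r\binom rj\left(\frac\sigma p\right)^j\\
&\le1+K\left(e^{1/(2K)}-1\right)\le2.
\end{align*}
By the Cauchy--Schwarz Inequality, $\Pr(W>0)\ge\frac12$. But if $W>0$, then
$\cC\cap V_p$ contains a matching of size $r$. This
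contradicts~\eqref{E:indep}.
\end{proof}

Theorem~\ref{T:fhlx} also shows that $R_\ell(H,t)>(\chi(H)-1)^t$ for every
graph $H$ that is not bipartite. This improves the lower bound of~\cite{FHLX}
for graphs by a factor of $e$. It does not answer the question, raised there,
of determining $\lim_{t\to\infty}R_\ell(K_3,t)^{1/t}$.

\end{document}
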